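\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Peer Prediction with Spurious Features}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents in a peer prediction mechanism observe more than the quantity they are asked about: a grader sees the length and the first word of an essay as well as its quality.
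We ask whether any mechanism can keep reports tied to the intended feature as agents adapt to one another.
For mechanisms that score agents against their current peers, the answer is no.
When quality is Gaussian, every equilibrium that uses quality and ignores a more strongly correlated feature is unstable under logit dynamics.
This holds for any finite number of agents, tasks, and reports, even if the designer knows the prior.
With rich enough side information, every informative equilibrium is unstable.
The same is true of regular equilibria under exact best responses, where the condition on the correlations is sharp.

We then show that memory removes the obstruction.
By scoring agents against older reports on the same task, a designer can stabilize any nondegenerate equilibrium of any mechanism.
In the Gaussian model, three binary reports per task suffice to hold the median threshold against all side information outside a knife-edge case, given only a lower bound on the correlation of quality.
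A second mechanism, which needs that correlation approximately, brings agents close to this threshold from any initial behavior that is even slightly correlated with quality.
Neither mechanism uses ground truth.
\end{abstract}

\section{Introduction}

Peer prediction pays agents according to how their reports relate to the reports of others, so that a designer can collect grades or labels that she cannot verify.
Most guarantees assume that an agent's signal is the answer to the question asked and nothing more.
\citet{fkm} relaxed this assumption by letting agents observe a real number but report only a category.
They argued that the equilibria that matter are the \emph{stable} ones, to which agents return after a small drift in behavior.
In their Gaussian model, Output Agreement (OA) \citep{vonahn} has no stable informative equilibrium, while the mechanism of \citet{dg} (DG) and several others have one at the median.

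Real signals are richer still.
Along with a noisy impression of quality, a grader sees an essay's length, topic, and wording, and graders agree about these far more than they agree about quality.
Such \emph{spurious features}, or cheap signals, are a long-standing objection to peer prediction \citep{gwl}.
\citet{fkm} leave them outside their model and suggest that coordination on them may be impossible to rule out.

We determine when an equilibrium that ignores spurious features can be stable.
The answer depends on a design choice that is usually left implicit: whether agents are scored only against their current peers, or also against reports filed earlier.

\subsection{Motivating example: Dasgupta-Ghosh (DG)}

Suppose a grader observes two independent standard normal features of an essay, its quality $X$ and its apparent length $Y$.
Two graders' impressions of quality have correlation $\rho=0.5$, and their impressions of length have correlation $\kappa=0.9$.
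The designer asks for a report of $H$ if $X>0$ and $L$ otherwise.
Under DG this is an equilibrium, and it is stable as long as agents look only at $X$.

Now let graders favor long essays slightly, reporting $H$ when $X+\lambda Y>0$.
Half of all reports are still $H$, so the DG penalty for frequent reports does not react.
A grader who sees $(x,y)$ expects a peer's index to be $\rho x+\lambda\kappa y$.
Her best response is a rule of the same form with tilt $\mu\lambda$, where $\mu=\kappa/\rho=1.8$.
Twelve rounds of best responses turn a tilt of $0.01$ into a tilt above $11$, at which point agents are essentially grading length.
We will see that no change to the payment rule alters the factor $\kappa/\rho$.

The amplification can, however, be turned against itself.
Add a group of \emph{followers} who are paid to agree with the graders, and so adopt the exaggerated tilt $\mu\lambda$.
Pay a grader $2$ for agreeing with another grader and $-1$ for agreeing with a follower.
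To first order, her best response now has tilt
\[
\mu(2\lambda-\mu\lambda)=\lambda-(\mu-1)^2\lambda .
\]
The correction points toward zero for every $\mu\neq1$, and the weights $2$ and $-1$ do not depend on the prior.
This calculation assumes that the followers have caught up with the graders, which fails if both groups adapt at the same rate.
The designer can give them time to catch up by scoring against older reports.

\subsection{Results}

In \S\ref{sec:memoryless} we study \emph{memoryless} mechanisms, whose payments depend on the current behavior of other agents.
They may have any finite number of agents, roles, tasks, and reports, and may be tailored to the prior.
Theorem~\ref{thm:unstable} shows that an equilibrium which uses a Gaussian feature is unstable if it ignores a feature of higher correlation.
It also limits equilibria that do use the side information.
If a mechanism tracks $N$ statistics from other tasks, a stable equilibrium can be informative for at most $N$ values of a publicly observed context.
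Given more than $N$ spurious Gaussian features of a common, higher correlation, it cannot be informative at all.
In particular, no single-task mechanism has a stable informative equilibrium in the Gaussian model, which extends the result of \citet{fkm} for OA.

The theorem covers all equilibria under logit responses, and all regular equilibria under exact best responses.
The comparison of correlations is sharp (Corollary~\ref{cor:sharp}).
When all agents revise at once, information about quality vanishes exponentially fast under every mechanism (Proposition~\ref{prop:collapse}).
In \S\ref{sec:beyond} we show that instability survives small departures from the Gaussian prior.

In \S\ref{sec:memory} we turn to mechanisms with memory, and no longer need a Gaussian prior.
Theorem~\ref{thm:lag} shows that every nondegenerate regular equilibrium of every mechanism can be made stable.
For OA, DG, and Correlated Agreement (CA) \citep{ca}, the weights $2$ and $-1$ from the example always suffice.
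Theorem~\ref{thm:global} gives a global guarantee.
A designer who knows the correlation of a feature well enough to tell it from the others can steer agents close to reporting that feature, even if almost all of them start out reporting something else.

\subsection{Related Work}

The closest work is \citet{fkm}, from which we take the Gaussian model and the stability criterion.
They analyze five particular mechanisms with one-dimensional signals.
\citet{sfp} introduced dynamical stability to peer prediction, and \citet{fyc} study learning agents.
Both use finite signal spaces, where a strict equilibrium is locally stable under best responses and the effect we study does not appear.

\citet{gwl} show that, for any detail-free mechanism, there are environments where an equilibrium based on cheap signals pays more than the truthful one.
That result concerns the choice among equilibria, and leaves open whether agents who start at the intended equilibrium stay there.
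\citet{ks} address cheap signals by eliciting them and conditioning on them, which requires the designer to know what they are.
Recent mechanisms still list cheap signals as a limitation \citep{cfsy}.
To our knowledge, neither an instability theorem for all mechanisms nor a mechanism that is stable against unspecified side information was known.

Our negative result builds on an idea from Gaussian geometry.
\citet{ht} show that translations are eigenfunctions, with eigenvalue $1/\rho$, in the second variation of noise stability.
They combine this with a dimension count to prove that optimal partitions are low-dimensional.
We show that the identity holds in arbitrary games, with no variational structure, and we couple it to side information.
That iterated expectations favor widely shared information is familiar from \citet{samet} and \citet{ms}, and underlies the algorithm of \citet{bf}.

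The positive results also have relatives.
Stabilization by delayed feedback goes back to \citet{pyragas}.
Our weights $2$ and $-1$ make graders descend the gap function of \citet{ni}, in the spirit of consensus optimization \citep{mng}.
\citet{ts} stabilize equilibria by changing the agents' learning rule, whereas we change only payments.
\citet{hm} design stable mechanisms for public goods and exchange.
Theorem~\ref{thm:global} implements a polynomial filter, a standard tool for computing interior eigenvectors.

\section{Memoryless Mechanisms}\label{sec:memoryless}

\subsection{Model}

\paragraph{Signals.}
Tasks are i.i.d.
Each has a latent state $\omega$, and agents' signals $S,S',\dots$ on the task are i.i.d.\ given $\omega$.
We call this joint distribution the \emph{environment}.
All norms and inner products are in $L^2$ unless marked otherwise.
Define
\[
(Pf)(\omega)=\E[f(S)\mid\omega],\qquad (P^*V)(s)=\E[V(\omega)\mid S=s],\qquad K=P^*P,
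\]
so that $(Kf)(s)=\E[f(S')\mid S=s]$.
We assume throughout that $P$ is compact.

A \emph{feature} is a component of the signal which, together with its own component of the state, is independent of everything else.
Thus $P$ is a tensor product over features.
The \emph{correlation} of a feature $Y$ is the largest eigenvalue of its operator $K_Y$ on mean-zero functions.
This is the maximal correlation between two agents' observations of $Y$.
Two kinds of features are especially important, and both have compact operators.
\begin{itemize}
\item A \emph{Gaussian feature} with correlation $\rho\in(0,1)$ has state $\theta\sim N(0,\rho)$ and signal $X=\theta+N(0,1-\rho)$.
This is the model of \citet{fkm}, normalized to unit variance.
Given $X=x$, the state is distributed as $N(\rho x,\rho(1-\rho))$.
\item A \emph{public context} takes finitely many values and is seen exactly by everyone, like the first word of an essay.
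Its correlation is $1$ unless it is constant.
\end{itemize}

\paragraph{Mechanisms.}
There are finitely many roles.
Each role $i$ has a finite report set $\R_i$ and is filled from its own large population.
Let $\R$ be the disjoint union of the report sets.
A strategy profile $\sigma$ maps each signal to a point of $\prod_i\Delta(\R_i)\subset\reals^{\R}$.
We call $p=P\sigma$ its \emph{report law}: given $\omega$, reports on the task are independent with distributions $p(\omega)$.

\begin{definition}
A \emph{memoryless mechanism with $N$ statistics} is a pair of twice continuously differentiable maps $\Gamma:\reals^\R\to\reals^N$ and $M:\reals^\R\times\reals^N\to\reals^\R$.
When the population has report law $p$, the vector of expected payments for the possible reports, given $\omega$, is
\[
V(p)(\omega)=M\big(p(\omega),Q\big),\qquad Q=\E\,\Gamma(p(\omega)).
\]
\end{definition}

Any payment rule that looks at finitely many current reports, on this task and on others, has this form with $M$ and $\Gamma$ polynomial.
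Single-task mechanisms have $N=0$.
With a single role, OA is $M=p$, DG is $M=p-Q$ with $Q=\E p$, and CA is $M=\Delta(p-Q)$ for a symmetric score matrix $\Delta$.
Agents who share a bundle of tasks and choose their reports jointly, as they may under DMI \citep{kong}, are covered by treating the bundle as one task.

\subsection{Dynamics}

Fix $\beta\in(0,\infty]$.
A profile $B$ is a \emph{response} to $V$ if, for almost every $s$, each role's distribution $B_i(s)$ maximizes its expected payment under $(P^*V)(s)$ plus $1/\beta$ times its entropy.
This is exact best response when $\beta=\infty$ and logit response otherwise.
An \emph{equilibrium} is a profile $\sigma^*$ that is a response to $V^*=V(p^*)$, where $p^*=P\sigma^*$.

Agents revise their strategies at rate one, which gives the standard dynamics \citep{gm,fl}
\begin{equation}\label{eq:dyn}
\dot\sigma=B-\sigma,\qquad B(t)\text{ a response to }V(P\sigma(t)).
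\end{equation}
This is the population process that \citet{fkm} approximate by averaging thresholds.
Trajectories always exist (\S\ref{app:dyn}).
We measure distances between report laws, since these determine both the payments and the designer's data.

\begin{definition}
An equilibrium is \emph{stable} if there are $c,C>0$ such that every trajectory starting close enough to it has $\|p(t)-p^*\|\le Ce^{-ct}\|p(0)-p^*\|$.
It is \emph{unstable} if, for some $\delta>0$, there are initial profiles arbitrarily close to it from which every trajectory reaches distance $\delta$.
\end{definition}

\begin{definition}
An equilibrium is \emph{regular} if there is a compact operator $A$ such that, uniformly over responses $B$ to $V^*+w$,
\[
PB=p^*+Aw+o(\|w\|).
\]
\end{definition}

Regularity only restricts ties under exact best responses.
When $\beta=\infty$ and the signal is a single Gaussian feature, call a pure equilibrium with finitely many thresholds \emph{transversal} if it meets two conditions.
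At each threshold, exactly the two adjacent reports are optimal, and the difference of their expected payments has nonzero derivative.
Outside any neighborhood of the thresholds, the prescribed report is best by a positive margin.
The median equilibria of OA and DG are transversal.

We prove the next three lemmas in \S\ref{app:dyn}.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item[(a)] If $\beta<\infty$, every equilibrium is regular.
\item[(b)] A transversal equilibrium is regular, and the rank of $A$ is at most the number of thresholds.
\item[(c)] An equilibrium that ignores a feature $Y$ is regular if and only if it is regular in the environment without $Y$.
If $A_0$ is its operator there, then $A=A_0\otimes P_YP_Y^*$.
\item[(d)] The operator $A$ is self-adjoint and positive semidefinite.
\end{enumerate}
\end{lemma}

The formal derivative of $V$ at $p^*$ is $D=D_0+D_1$, where
\[
(D_0z)(\omega)=\partial_pM(p^*(\omega),Q^*)\,z(\omega),\qquad
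(D_1z)(\omega)=\partial_QM(p^*(\omega),Q^*)\,\E[\Gamma'(p^*)z].
\]
Here $D_0$ is the effect of peers on the same task.
The operator $D_1$ is the effect of other tasks, and has rank at most $N$.
We call the compact operator $J=AD$ the \emph{Jacobian} of the equilibrium.

\begin{lemma}\label{lem:lin}
Let $\sigma^*$ be regular, and fix reals $q_1,\dots,q_d$ summing to $1$.
For report laws $p^k=p^*+z^k$, every response $B$ to $\sum_kq_kV(p^k)$ satisfies
$PB=p^*+\sum_kq_kJz^k+o(\sum_k\|z^k\|)$.
\end{lemma}

In particular, $z=p-p^*$ obeys $\dot z=(J-I)z+o(\|z\|)$ under \eqref{eq:dyn}.
We pass from such equations to stability with a standard Lyapunov argument \citep{dk}.

\begin{lemma}\label{lem:lyap}
Let $L$ be a bounded operator on a real Hilbert space, and consider Lipschitz paths with $\dot z=Lz+o(\|z\|)$.
\begin{enumerate}
\item[(a)] If $\spec L$ lies in the open left half-plane, then $0$ is stable.
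\item[(b)] Suppose $L=J-I$ with $J$ compact, and $Jz_0=\mu z_0$ with $\mu>1$ and $z_0\neq0$.
Then there is $\delta>0$ such that, for small $\lambda>0$, every path with $z(0)=\lambda z_0+o(\lambda)$ reaches norm $\delta$ within time $O(\log(1/\lambda))$.
This conclusion persists if $L$ and $z_0$ are replaced by any operator and vector close enough to them in norm.
\end{enumerate}
\end{lemma}

\subsection{Instability of informative equilibria}

Let $X$ be a Gaussian feature with state $\theta$.
A report law is a Gaussian convolution in $\theta$ of a bounded function, so it is smooth in $\theta$ with bounded derivatives.
We say that an equilibrium \emph{uses} $X$ if
\[
\varphi:=-\partial_\theta p^*
\]
is not zero.
Otherwise its reports are independent of $\theta$.
It uses $X$ \emph{in context $c$} if $\varphi$ is not zero on the event that the public context equals $c$.

\begin{theorem}\label{thm:unstable}
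Take any memoryless mechanism with $N$ statistics, and any environment containing a Gaussian feature $X$ of correlation $\rho$.
A regular equilibrium that uses $X$ is unstable in each of the following cases.
\begin{enumerate}
\item[(a)] It ignores a feature of correlation $\kappa>\rho$.
\item[(b)] It uses $X$ in more than $N$ values of a public context.
In particular, it is always unstable if $N=0$.
\item[(c)] The environment contains more than $N$ further Gaussian features with a common correlation $\kappa>\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first derive an identity that holds for every mechanism.
Let $h$ be a function of the public context, or a constant if there is none.
For $v\in\reals$, let $T_v$ act on functions of the signal by replacing $x$ with $x-vh$, and on functions of the state by replacing $\theta$ with $\theta-vh$.
The noise in $X$ is additive, and the posterior of $\theta$ is a fixed distribution shifted by $\rho x$.
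Hence
\[
PT_v=T_vP\qquad\text{and}\qquad P^*T_v=T_{v/\rho}P^*.
\]
Responses are chosen signal by signal, so the second equation shows that $T_{v/\rho}\sigma^*$ is a response to $T_vV^*$.
Uniformly in $\omega$, we have
\begin{align*}
T_vV^*&=M(T_vp^*,Q^*)=V^*+vD_0(h\varphi)+O(v^2),\\
PT_{v/\rho}\sigma^*&=T_{v/\rho}p^*=p^*+(v/\rho)\,h\varphi+O(v^2).
\end{align*}
Comparing these with the definition of regularity gives
\begin{equation}\label{eq:key}
AD_0(h\varphi)=\frac1\rho\,h\varphi .
\end{equation}
It remains to find a perturbation of this kind that $D_1$ does not detect.

For (b), the functions $h\varphi$ form a vector space whose dimension is the number of contexts in which $X$ is used.
This exceeds the rank of $D_1$, so some nonzero $z_0=h\varphi$ has $D_1z_0=0$.
By \eqref{eq:key}, $Jz_0=z_0/\rho$.
The profile $T_\lambda\sigma^*$ has report law $p^*+\lambda z_0+O(\lambda^2)$, so Lemma~\ref{lem:lyap}(b) applies.
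The claim for $N=0$ is the case of a constant context.

For (a), let $Y$ be the ignored feature and $\omega_Y$ its state.
Take $u\ne0$ with $\E u(Y)=0$ and $K_Yu=\kappa u$, and set $g=P_Yu$.
Then $g\neq0$, $\E g=0$, and $P_YP_Y^*g=\kappa g$.
Let $z_0=\varphi\otimes g$.
Since $p^*$ does not depend on $\omega_Y$,
\[
\E[\Gamma'(p^*)z_0]=\E[\Gamma'(p^*)\varphi]\;\E g=0,
\]
so $D_1z_0=0$.
Lemma~\ref{lem:reg}(c) and \eqref{eq:key}, applied in the environment without $Y$, now give
\[
Jz_0=(A_0D_0\varphi)\otimes(P_YP_Y^*g)=\frac\kappa\rho\,z_0 .
\]
Consider the profile obtained from $\sigma^*$ by replacing $x$ with $x-\lambda u(y)$.
Its report law is the average of $p^*$, evaluated at $\theta-\lambda u(Y)$, over $Y$ given $\omega_Y$.
By dominated convergence this equals $p^*+\lambda z_0+o(\lambda)$ in $L^2$, and Lemma~\ref{lem:lyap}(b) applies.

For (c), let the further features be $Y_1,\dots,Y_d$ with $d>N$.
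By rotational symmetry, $Y_v=\sum_jv_jY_j$ is a Gaussian feature of correlation $\kappa$ for every unit vector $v$.
Let $\varphi_v$ be minus the derivative of $p^*$ in the state of $Y_v$.
It is linear in $v$, so we can choose $v$ with $D_1\varphi_v=0$.
If $\varphi_v\neq0$, then \eqref{eq:key} for the feature $Y_v$ gives $J\varphi_v=\varphi_v/\kappa$.
Since $\kappa<1$, we conclude as in (b).
If $\varphi_v=0$, then $V^*$ and $P^*V^*$ do not depend on this feature.
Averaging $\sigma^*$ over $Y_v$ then yields an equilibrium with the same report law that ignores $Y_v$, and (a) applies.
\end{proof}

The proof identifies what a penalty like that of DG can do.
It can detect a drift common to all tasks, but not one that raises the bar on some essays and lowers it on others.
Part (b) makes this quantitative.
If the context is uniform on $n$ values, a stable regular equilibrium is informative about quality on at most a fraction $N/n$ of tasks.

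The stability that \citet{fkm} prove for the Robust Bayesian Truth Serum \citep{wp} does not conflict with (b), because their analysis lets prediction reports adjust instantly.
If predictions come from a finite grid and are revised along with the other report, the theorem applies with $N=0$.

\subsection{A Gaussian Model}

Now let the signal consist of a Gaussian feature $X$ of correlation $\rho$ and one other feature $Y$ of correlation $\kappa$.
The feature $Y$ is arbitrary, so it can stand for all side information together.
Theorem~\ref{thm:unstable}(a) is sharp in this setting.

\begin{corollary}\label{cor:sharp}
Let $\beta=\infty$.
If $\kappa>\rho$, no memoryless mechanism has a stable regular equilibrium that uses $X$ and ignores $Y$.
If $\kappa<\rho$, reporting $H$ exactly when $X>0$ is a stable regular equilibrium of DG.
\end{corollary}

\begin{proof}
Only the second claim is left.
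By Lemma~\ref{lem:reg}, the equilibrium is regular and $A_0$ has rank one.
For DG we have $D_0=I$, so \eqref{eq:key} shows that the nonzero eigenvalue of $A_0$ is $1/\rho$.

Split $L^2$ into the functions that do not depend on $\omega_Y$ and their orthogonal complement.
Both subspaces are invariant under $J$.
On the complement $D=I$, so $J=A_0\otimes P_YP_Y^*$ has spectrum in $[0,\kappa/\rho]$.
On the first subspace, $J$ is the Jacobian without $Y$, whose range is spanned by $\varphi$.
There the best response $\hat\tau$ to a threshold $\tau$ solves $(\tau-\rho\hat\tau)/\sqrt{1-\rho^2}=\tau$.
The eigenvalue on $\varphi$ is therefore $(1-\sqrt{1-\rho^2})/\rho<1$.
Lemma~\ref{lem:lyap}(a) gives stability.
\end{proof}

Theorem~\ref{thm:unstable} is local.
When all agents revise at once, we can follow the dynamics globally and need no regularity.

\begin{proposition}\label{prop:collapse}
Let $Y$ be Gaussian with $\kappa>\rho$.
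In each round, let all agents respond to the report law of the previous round, breaking ties by a rule that depends only on expected payments.
The memoryless mechanism may change from round to round.
If the initial strategies are functions of $X+\lambda Y$ with $\lambda\ne0$, then the mutual information between $\theta$ and all the reports on a task in round $t$ is at most
\[
\frac{1}{2\lambda^2}\Big(\frac\rho\kappa\Big)^{2t+1}.
\]
\end{proposition}

\begin{proof}
Suppose the strategies in round $t$ are functions of $X+\lambda_tY$.
Then $p$, and hence $V(p)$, depends on the state only through $\theta+\lambda_t\omega_Y$.
Given $(x,y)$, this variable is normal with mean $\rho x+\lambda_t\kappa y$ and constant variance.
So the next strategies are functions of $X+\lambda_{t+1}Y$ with $\lambda_{t+1}=\lambda_t\kappa/\rho$.
By the data processing inequality, the mutual information in round $t$ is at most
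\[
I(\theta;\theta+\lambda_t\omega_Y)=\tfrac12\log\Big(1+\frac{\rho}{\kappa\lambda_t^2}\Big)\le\frac{\rho}{2\kappa\lambda_t^2}.
\]
Substituting $\lambda_t=\lambda(\kappa/\rho)^t$ gives the bound.
\end{proof}

\section{Distributions beyond the Gaussian}\label{sec:beyond}

Some assumption on the prior is needed for instability, since \citet{fkm} find stable equilibria of OA between well-separated modes.
Exact normality is not needed.
We keep the features $X$ and $Y$ and the noise in $X$, and change the distribution of $\theta$.

\begin{proposition}\label{prop:robust}
Fix a memoryless mechanism, $\beta<\infty$, a feature $Y$ with $\kappa>\rho$, and $\delta_0>0$.
There is $\eta>0$ such that the following holds whenever the density of $\theta$ relative to $N(0,\rho)$ lies in $[1-\eta,1+\eta]$.
Every equilibrium that ignores $Y$ and has $\|\partial_\theta p^*\|\ge\delta_0$ is unstable.
\end{proposition}

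\begin{proof}
Otherwise there are priors with $\eta_k\to0$, and such equilibria $\sigma_k$ that are not unstable.
All the $L^2$ norms are equivalent, so we use the Gaussian ones.
The operator $P$ does not depend on $k$, and the posterior operators $P_k^*$ converge to $P^*$ in norm.
On functions of $x$, both $P$ and $\partial_\theta P$ are compact, as the Hermite basis shows.
Along a subsequence, then, $\sigma_k\to\sigma^*$ weakly, while $p_k\to p^*$ and $\varphi_k\to\varphi$ in norm.
Expected payments $U_k$ therefore converge in norm.
So $\sigma^*$ is an equilibrium for the Gaussian prior that uses $X$ and ignores $Y$.

Let $\ell$ be the logit map.
By the proof of Lemma~\ref{lem:reg}(a), the Jacobians are $J_k=P\,\ell'(U_k)\,P_k^*D^{(k)}$.
The finite-rank part of $D^{(k)}$ converges in norm.
Its other part and $\ell'(U_k)$ are multiplications by uniformly bounded matrices that converge in measure, and each is followed by a compact operator.
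Hence $J_k\to J$ in norm.

With $u$ and $g$ as in the proof of Theorem~\ref{thm:unstable}(a), shifting $\sigma_k$ by $\lambda u(y)$ gives the report law $p_k+\lambda\,\varphi_k\otimes g+o(\lambda)$.
Moreover $\varphi_k\otimes g\to\varphi\otimes g$.
By the last sentence of Lemma~\ref{lem:lyap}(b), $\sigma_k$ is unstable for large $k$, a contradiction.
\end{proof}

\section{Flexibility of Mechanisms with Memory}\label{sec:memory}

We now let the designer use reports filed earlier on the same task.
Agents are unchanged: each still revises at rate one and responds to the payments she currently faces.

\subsection{Lagged mechanisms}

The agents whose reports the designer wants are the \emph{graders}.
Before a task is scored, the designer has it answered by other graders at independent, exponentially distributed lags of mean $1/\varepsilon$.
These \emph{archived} reports earn a flat fee.
Graders are not told whether a report will be archived or scored, and scored payments are scaled up to offset the chance of archiving.
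If graders use $\sigma^d(t)$, an archived report consulted at time $t$ comes from the mixture
\[
\sigma^0(t)=\int_0^\infty\varepsilon e^{-\varepsilon s}\sigma^d(t-s)\,ds .
\]
We allow any history before time $0$.

\begin{definition}
Let $M$ be a memoryless mechanism and let $q(\mu)=\sum_{k=1}^dq_k\mu^k$ be a real polynomial with $q(1)=1$.
The \emph{lagged mechanism} $M^q$ has an archive (level $0$), \emph{followers} at levels $1,\dots,d-1$, and graders (level $d$).
Each level has the roles and report sets of $M$.
\begin{enumerate}
\item A follower at level $k$ is paid by $M$, with all peers drawn from level $k-1$.
\item A grader is paid $\sum_kq_k$ times her payment under $M$ with all peers drawn from level $k-1$.
\end{enumerate}
\end{definition}

Writing $p^k=P\sigma^k$, the dynamics are
\begin{equation}\label{eq:lagdyn}
\dot\sigma^0=\varepsilon(\sigma^d-\sigma^0),\qquad \dot\sigma^k=B^k-\sigma^k\quad(1\le k\le d).
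\end{equation}
Here $B^k$ is a response to $V(p^{k-1})$ for $k<d$, and $B^d$ is a response to $\sum_kq_kV(p^{k-1})$.
If every level plays an equilibrium $\sigma^*$ of $M$, the system is at rest and everyone faces the same expected payments as under $M$.
We say that $M^q$ \emph{stabilizes} $\sigma^*$ if this rest point is stable.

\subsection{Stabilizing an equilibrium}

Call a regular equilibrium \emph{nondegenerate} if $1$ is not an eigenvalue of its Jacobian.

\begin{theorem}\label{thm:lag}
Let $\sigma^*$ be a nondegenerate regular equilibrium of a memoryless mechanism $M$, in any environment.
\begin{enumerate}
\item[(a)] There is a polynomial $q$ such that $M^q$ stabilizes $\sigma^*$ for all small enough $\varepsilon$.
\item[(b)] Suppose $D$ is self-adjoint, as it is for OA, DG, and CA, and let $r\ge1$ bound the spectral radius of $J$.
Then $q(\mu)=2\mu-\mu^2$ works for every $\varepsilon\le1/r^2$.
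\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lin}, the deviations $z^k=p^k-p^*$ satisfy, up to terms of smaller order,
\[
\dot z^0=\varepsilon(z^d-z^0),\qquad
\dot z^k=Jz^{k-1}-z^k\quad(0<k<d),\qquad
\dot z^d=\sum_{k=1}^dq_kJz^{k-1}-z^d .
\]
Call this linear operator $L$, and let $\operatorname{Re}\zeta\ge0$.
In the equation $(\zeta-L)z=b$, we can eliminate $z^1,\dots,z^d$ in turn.
This shows that $\zeta-L$ is invertible if $(\zeta+\varepsilon)I-\varepsilon\,q(J/(1+\zeta))$ is.
By the spectral mapping theorem and Lemma~\ref{lem:lyap}(a), it suffices to show that
\begin{equation}\label{eq:char}
\zeta+\varepsilon=\varepsilon\,q\Big(\frac{\mu}{1+\zeta}\Big)
\end{equation}
has no solution with $\operatorname{Re}\zeta\ge0$ and $\mu\in\spec J$.

For (a), the compact operator $J$ has finitely many eigenvalues $\mu_j$ of modulus above $1/2$.
They are closed under conjugation and differ from $1$.
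For large $n$, the real polynomial
\[
q(\mu)=\mu^n\prod_j\frac{\mu-\mu_j}{1-\mu_j}
\]
has $q(0)=0$, $q(1)=1$, and $|q|\le1/2$ on $\spec J$.
Suppose \eqref{eq:char} holds.
Since $|1+\zeta|\ge1$, its right side is $O(\varepsilon)$, so $\zeta=O(\varepsilon)$ uniformly in $\mu$.
The right side then has modulus at most $\varepsilon(1/2+O(\varepsilon))$, while the left side has modulus at least $\varepsilon$.
This is impossible for small $\varepsilon$.

For (b), Lemma~\ref{lem:reg}(d) shows that $J=AD$ has the same nonzero spectrum as the self-adjoint operator $A^{1/2}DA^{1/2}$.
So $\mu\in[-r,r]$ and $\mu\neq1$.
Equation \eqref{eq:char} becomes
\[
\zeta^3+(2+\varepsilon)\zeta^2+\big(1-2\varepsilon(\mu-1)\big)\zeta+\varepsilon(\mu-1)^2=0 .
\]
A real cubic $\zeta^3+a_2\zeta^2+a_1\zeta+a_0$ has all its roots in the open left half-plane if $a_2>0$, $a_0>0$, and $a_2a_1>a_0$ (the Routh--Hurwitz criterion).
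The first two conditions hold.
For the third,
\[
a_2a_1-a_0=2-\varepsilon(\mu^2+2\mu-4)-2\varepsilon^2(\mu-1)\ \ge\ 2-\tfrac54-\tfrac12>0,
\]
where we used $r^2+2r-4\le\frac54r^2$, $r-1\le\frac14r^2$, and $\varepsilon\le1/r^2\le1$.
\end{proof}

\subsection{Lagged Output Agreement}

Applying Theorem~\ref{thm:lag}(b) to OA gives the mechanism from the introduction.
Each task receives three binary reports: $r_0$ from the archive, $r_1$ from a follower, and $r_2$ from a current grader.
The follower is paid $\ones[r_1=r_0]$, and the grader is paid
\[
2\cdot\ones[r_2=r_0]-\ones[r_2=r_1].
\]

\begin{corollary}\label{cor:oa}
Let the signal consist of a Gaussian feature $X$ of correlation $\rho$ and any feature $Y$ such that $\rho$ is not an eigenvalue of $K_Y$.
Run lagged OA with $\varepsilon\le\rho^2$.
\begin{enumerate}
\item[(a)] If $\beta=\infty$, reporting $H$ exactly when $X>0$ is stable.
So is any other threshold $\tau$, if a bonus of $2\Pr[X'\le\tau\mid X=\tau]-1$ for reporting $H$ is added to OA.
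\item[(b)] For all large finite $\beta$ there is a stable equilibrium that depends only on $X$, and it converges to the threshold at $0$ as $\beta\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), suppose peers use the threshold $\tau$.
The advantage of $H$ over $L$, including the bonus, vanishes at $x=\tau$ and has positive derivative everywhere.
So $\tau$ is a transversal equilibrium, and the bonus is zero when $\tau=0$.
Since $D=I$, Lemma~\ref{lem:reg} gives $J=A_0\otimes P_YP_Y^*$ with $A_0$ of rank one.
By \eqref{eq:key}, the nonzero eigenvalue of $A_0$ is $1/\rho$.
The nonzero eigenvalues of $J$ are therefore those of $K_Y$ divided by $\rho$.
They lie in $[0,1/\rho]$ and differ from $1$, so Theorem~\ref{thm:lag}(b) applies with $r=1/\rho$.

For (b), Lemma~\ref{lem:logit} in \S\ref{app:logit} provides an equilibrium with $\spec A_0\subset[0,1)\cup\{1/\rho\}$.
Again $\spec J\subset[0,1/\rho]\setminus\{1\}$, and Theorem~\ref{thm:lag}(b) applies.
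\end{proof}

If $\kappa>\rho$, Theorem~\ref{thm:unstable} shows that these same strategies are unstable under every memoryless mechanism for which they are a regular equilibrium.
Memory is thus both necessary and sufficient for them.
For the median threshold, the designer needs only a lower bound on $\rho$.
She need not know what the spurious features are.

The condition on $K_Y$ cannot simply be dropped.
If $Y$ is Gaussian with correlation exactly $\rho$, rotating the $(X,Y)$ plane preserves the environment.
It therefore produces a continuum of nearby equilibria under any mechanism, with or without memory.

\subsection{Recovering from spurious behavior}

Theorem~\ref{thm:lag} protects a population that starts near the intended equilibrium.
We now show how to recover one that does not.
Encode reports as $\pm1$, and describe a strategy by its mean report $f(s)\in[-1,1]$.
The target is $\sign e$, where $e$ is a unit eigenfunction of $K$.
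For Gaussian quality, $e=X$ and the eigenvalue is $\rho$.

\begin{theorem}\label{thm:global}
Let $I\subset I'\subset(0,1)$ be a closed and an open interval, let $\eta\in(0,1)$, and let $\beta=\infty$.
There are a binary-report mechanism with memory and a time $T$, depending only on $I$, $I'$, and $\eta$, with the following property.
Take any environment in which $K$ has exactly one eigenvalue in $I'$, counted with multiplicity.
Suppose this eigenvalue lies in $I$, and let $e$ be a unit eigenfunction.
If the initial archive $f^0(0)$ has $\ip{f^0(0)}{e}\ge\eta$, then on every trajectory and at all times $t\ge T$, a grader's report $r$ satisfies
\[
\E\big[\,|e(S)|\cdot\ones[r\neq\sign e(S)]\,\big]\le\eta .
\]
\end{theorem}

\begin{proof}
Let $\xi=\eta^2/32$.
By the Weierstrass theorem, there is a polynomial $q(\mu)=\sum_{k=1}^dq_k\mu^k$ with $|q-1|\le\xi/2$ on $I$ and $|q|\le\xi/2$ on $[0,1]\setminus I'$.
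The spectral theorem gives
\begin{equation}\label{eq:filter}
\|q(K)f-\ip fe\,e\|\le\xi/2\qquad\text{whenever }\|f\|\le1 .
\end{equation}

We use an archive, followers, and graders as before.
Let $r_k$ denote a report from level $k$ on the task.
A follower at level $k$ is shown a private price $u$, uniform on $[-1,1]$, and is paid $r_k(r_{k-1}-u)$, following the random-price device of \citet{bdm}.
Her best response is $\sign(Kf^{k-1}(s)-u)$, whose mean over $u$ is $Kf^{k-1}(s)$.
A grader is paid $r_d\sum_kq_kr_{k-1}$.
The dynamics are therefore
\[
\dot f^0=\varepsilon(f^d-f^0),\qquad \dot f^k=Kf^{k-1}-f^k\quad(0<k<d),\qquad \dot f^d=B-f^d,
\]
where $B$ maximizes $\ip BU$ for $U=\sum_kq_kKf^{k-1}$.

We first show that the followers track powers of $K$.
For $k<d$, let $w_k=f^k-K^kf^0$.
Then $w_0=0$, and for $k\ge1$ we have $\|w_k(0)\|\le2$ and $\dot w_k=Kw_{k-1}-w_k-K^k\dot f^0$.
Since $\|K\|\le1$ and $\|\dot f^0\|\le2\varepsilon$, induction gives
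\[
\|w_k(t)\|\le2k\varepsilon+2e^{-t}\sum_{j<k}\frac{t^j}{j!}.
\]
So there are $T_0$ and $\varepsilon_0$, depending only on $q$ and $\xi$, such that $\|U-q(K)f^0\|\le\xi/2$ whenever $t\ge T_0$ and $\varepsilon\le\varepsilon_0$.
Set $T=T_0+\log(16/\eta)$ and $\varepsilon=\min\{\varepsilon_0,\eta/(8T)\}$.

Let $\alpha=\ip{f^0}e$, $\gamma=\ip{f^d}e$, and $m=\E|e|$.
Note that $\eta\le\alpha(0)\le m\le1$.
For $t\ge T_0$, \eqref{eq:filter} gives $\|U-\alpha e\|\le\xi$.
Since $\ip{B-\sign e}{U}\ge0$ and $\|B-\sign e\|\le2$, it follows that $\alpha(\ip Be-m)\ge-2\xi$.
As long as $\alpha\ge\eta/2$, we thus have $\dot\gamma\ge m-\eta/8-\gamma$, and so
\[
\gamma(t)\ge m-\eta/8-2e^{-(t-T_0)} .
\]
On $[0,T]$ we have $|\dot\alpha|\le2\varepsilon$, so $\alpha\ge3\eta/4$ there.
After time $T$, and as long as $\alpha\ge\eta/2$, the last display gives $\gamma\ge m-\eta/4\ge3\eta/4$.
Since $\dot\alpha=\varepsilon(\gamma-\alpha)$, the value of $\alpha$ never falls below $3\eta/4$.
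Hence $\gamma\ge m-\eta/4$ for all $t\ge T$.
The expectation in the theorem equals $(m-\gamma)/2$.
\end{proof}

In the motivating example, the eigenvalues of $K$ are the products $0.5^i\,0.9^j$, so we may take $I=[0.49,0.51]$ and $I'=(0.48,0.53)$.
If one agent in a hundred initially grades quality and the rest grade length, the mechanism brings the graders as close as desired to grading quality.
A public context makes eigenvalues repeat.
However, the mechanism scores each task separately, so the dynamics decouple and the theorem applies within each context.

\section{Discussion}

Spurious features limit peer prediction in a way that no memoryless payment rule can repair.
In the Gaussian model, agents amplify a dependence on side information by the ratio of two correlations, and the designer controls neither.
With memory, she can observe that amplification in a group of followers and pay graders to counteract it.

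\paragraph{Scope of the negative results.}
Theorem~\ref{thm:unstable} uses a common signal distribution and a common revision rate for all roles.
It does not cover irregular equilibria under exact best responses, or other learning rules such as replicator dynamics.
It also concerns rest points.
Whether a memoryless mechanism can sustain an informative cycle near the intended strategy in continuous time remains open.

\paragraph{The cost of memory.}
Lagged OA uses three reports per task, and a mean lag of $1/\rho^2$ revision times suffices.
Its guarantee is local, and convergence is slow when $K_Y$ has an eigenvalue close to $\rho$.
The mechanism of Theorem~\ref{thm:global} may need many followers, large payments, and long lags.
We have not optimized these quantities.

\paragraph{Effort.}
Our agents observe all features for free.
Other equilibria may still pay more than the intended one, as \citet{gwl} show, so our guarantees concern adaptation and not coordinated jumps.
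A natural next step is to combine lagged scoring with a model in which quality is costly to observe.

\appendix

\section{Omitted Results for the Dynamics}\label{app:dyn}

\subsection{Existence of trajectories}

Divide time into steps of length $1/n$, and hold the response fixed on each step at a value computed at its start.
Along a subsequence, these responses converge weakly in $L^2$ on every bounded time interval, so the profiles converge weakly at every time.
Since $P$ is compact, report laws and expected payments converge in norm.
The objective defining a response is concave and continuous in the response, hence weakly upper semicontinuous.
The limit is therefore a response at almost every time.
The same argument applies to the dynamics in \S\ref{sec:memory}.

\subsection{Regularity and linearization}

We use the following fact repeatedly.
\begin{quote}
$(*)$\quad If a family of functions is $O(t)$ in $L^2$ and $o(t)$ in $L^1$ as $t\to0$, then its image under a compact operator on $L^2$ is $o(t)$ in $L^2$.
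\end{quote}
Indeed, after division by $t$ the family is bounded in $L^2$ and tends to zero against every bounded function.
It therefore tends to zero weakly, and a compact operator turns weak convergence into norm convergence.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Write $t=\|w\|$ and $U^*=P^*V^*$.

(a) The logit map $\ell$ has bounded first and second derivatives.
With $u=P^*w$, the remainder $\ell(U^*+u)-\ell(U^*)-\ell'(U^*)u$ is bounded pointwise by $C\min\{|u|,|u|^2\}$.
It is thus $O(t)$ in $L^2$ and $O(t^2)$ in $L^1$.
By $(*)$, the equilibrium is regular with $A=P\,\ell'(U^*)P^*$.

(b) For $x$ in a compact interval, the density ratio between the posterior and the prior of $\theta$ is bounded, as are its first two derivatives in $x$.
So $P^*w$ and its first two derivatives are $O(t)$ on that interval.
Fix small neighborhoods of the thresholds $\tau_k$.
By transversality, for small $t$ every response uses the same two reports in the $k$th neighborhood.
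It switches between them at a single point $\tau_k+v_k(w)+O(t^2)$, where $v_k$ is a bounded linear functional.
Moving a threshold by $v$ changes the report law by $v$ times a fixed bounded function, up to a uniform error $O(v^2)$.
These terms define $A$, with one rank-one term per threshold.

Outside the neighborhoods, a response can differ from $\sigma^*$ only where $|P^*w|$ exceeds a fixed positive constant.
That set has probability $O(t^2)$.
By $(*)$, it contributes $o(t)$ to the report law.

(c) Regularity with $Y$ implies regularity without it, by restricting to perturbations and responses that ignore $Y$.
Conversely, let $P_0$ and $A_0$ be the operators without $Y$.
Put $\tilde w=(I\otimes P_Y^*)w$, and let $B$ be a response to $V^*+w$.
For almost every $y$, the profile $B(\cdot,y)$ is a response to $V^*+\tilde w(\cdot,y)$ in the environment without $Y$.

Given $\eta>0$, choose $r$ so that the error in the definition of $A_0$ is at most $\eta$ times the norm of the perturbation whenever that norm is at most $r$.
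The set $E=\{y:\|\tilde w(\cdot,y)\|>r\}$ has probability at most $t^2/r^2$.
We have
\begin{align*}
P(B-\sigma^*)-(A_0\otimes P_YP_Y^*)w
={}&(I\otimes P_Y)\big[\ones_{E^c}\big(P_0(B-\sigma^*)-A_0\tilde w\big)\big]\\
&+P\big[\ones_E(B-\sigma^*)\big]-(A_0\otimes P_Y)\big[\ones_E\tilde w\big].
\end{align*}
The first term has norm at most $\eta t$.
In the other two, the bracket is $O(t)$ in $L^2$ and $O(t^2)$ in $L^1$, and the operator is compact.
They are $o(t)$ by $(*)$.
Since $\eta$ was arbitrary, the claim follows.

(d) Let $\Phi(V)$ be the expected value of the objective attained by a response to $V$, summed over roles.
It is convex and Lipschitz, and $PB$ is a subgradient at $V$ for every response $B$.
Monotonicity of subgradients gives $\ip{Aw}w\ge0$.
The integral of a subgradient around the triangle with vertices $V^*$, $V^*+sw$, and $V^*+sw'$ is zero.
By regularity, this integral equals $\frac{s^2}2(\ip{Aw}{w'}-\ip{Aw'}w)+o(s^2)$.
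So $A$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let $p=p^*+z$ be a report law.
Taylor's theorem, applied to $\Gamma$ and then to $M$, gives
\[
|V(p)-V^*-Dz|(\omega)\le C\big(|z(\omega)|^2+\|z\|^2\big).
\]
Since $z$ is uniformly bounded, this remainder is $O(\|z\|)$ in $L^2$ and $O(\|z\|^2)$ in $L^1$.
By $(*)$, its image under $A$ is $o(\|z\|)$.
Now apply regularity to $w=\sum_kq_k(V(p^k)-V^*)$, which has norm $O(\sum_k\|z^k\|)$.
\end{proof}

\subsection{Stability from the linearization}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
Take a real $a$ such that $L$ has no spectrum on the line $\operatorname{Re}\zeta=a$.
Write $z=z_++z_-$, using the spectral projections for the parts of the spectrum to the right and to the left of this line.
Define the bounded quadratic form
\[
W(z)=\int_0^\infty e^{2as}\|e^{-sL}z_+\|^2\,ds-\int_0^\infty e^{-2as}\|e^{sL}z_-\|^2\,ds .
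\]
Along $\dot z=Lz$, we have $\dot W=2aW+\|z_+\|^2+\|z_-\|^2\ge2aW+\frac12\|z\|^2$.
So there is $\eta>0$ such that
\begin{equation}\label{eq:W}
\dot W\ge2aW\qquad\text{whenever }\|\dot z-Lz\|\le\eta\|z\| .
\end{equation}
For our paths, this condition holds as long as $\|z\|$ is at most some $\delta>0$.

For (a), choose $a<0$ to the right of the whole spectrum.
Then $z_+=0$, and $-W$ is equivalent to $\|z\|^2$ because $L$ is bounded.
By \eqref{eq:W}, a path that starts close enough to $0$ stays in the $\delta$-ball and satisfies $-W(z(t))\le-e^{2at}W(z(0))$.

For (b), the spectrum is countable, so we can choose $a\in(0,\mu-1)$.
Then $z_0$ has no component $z_-$, so $W(z_0)>0$ and $W(z(0))=\lambda^2W(z_0)+o(\lambda^2)$.
By \eqref{eq:W}, $W$ grows at least like $e^{2at}$ while $\|z\|\le\delta$.
Since $W(z)\le C\|z\|^2$, the path reaches norm $\delta$ by time $a^{-1}\log(1/\lambda)+O(1)$.
The same form $W$ works for any operator within $\eta/2$ of $L$ and any vector at which $W$ is positive.
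\end{proof}

\section{Omitted Results for Logit Responses}\label{app:logit}

\begin{lemma}\label{lem:logit}
Let the signal be a single Gaussian feature of correlation $\rho$.
For all large finite $\beta$, OA has an equilibrium with $\spec A\subset[0,1)\cup\{1/\rho\}$.
Its mean report converges to $\sign x$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
With reports $\pm1$ and $b=\beta/2$, equilibria are the solutions of $f=\tanh(bKf)$.
The map $f\mapsto\tanh(bKf)$ preserves odd nondecreasing functions.
On odd functions, it also preserves the pointwise order on $x>0$.
Let $g(x)=\frac12\max\{-1,\min\{x,1\}\}$.
Then $Kg$ is odd and increasing with positive slope at $0$, so $Kg\ge cg$ on $x>0$ for some $c>0$.
If $bc\ge2$, then $\tanh(bKg)\ge\tanh(2g)\ge g$ on $x>0$.
The iterates starting from $g$ therefore increase on $x>0$ to an odd nondecreasing equilibrium $f$, with $f\ge\tanh(bcg)$ there.
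In particular, $f\to\sign x$ as $\beta\to\infty$.

By the formula for $A$ in the proof of Lemma~\ref{lem:reg}(a), its nonzero spectrum is that of $\Lambda=b(1-f^2)K$.
The weight $1-f^2$ is bounded away from zero.
The operator $\Lambda$ is compact, self-adjoint, and positive semidefinite for the inner product $[u,v]=\E[uv/(1-f^2)]$.
Differentiating the equilibrium equation shows that $f'$ is even, bounded, and positive, with $\Lambda f'=f'/\rho$.
Let $\mu$ be the largest eigenvalue of $\Lambda$ on the orthogonal complement of $f'$.
We must show that $\mu<1$, and may assume that $\mu>0$.

Consider the closed convex cone $\mathcal C$ of functions $f'h\in L^2$ with $h$ nondecreasing.
We have $\Lambda(f'h)/f'=K(f'h)/(\rho Kf')$.
At $x$, this is $1/\rho$ times the mean of $h(y)$ under the density proportional to
\[
f'(y)\exp\!\Big(-\frac{(y-\rho x)^2}{2(1-\rho^2)}\Big).
\]
These densities have monotone likelihood ratios in $x$, so $\Lambda$ preserves $\mathcal C$.
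The cone contains $\pm f'$ and spans a dense subspace.
Hence some $z\in\mathcal C$ is orthogonal to $f'$ and has a nonzero projection on the $\mu$-eigenspace.
That projection is the limit of $(\Lambda/\mu)^nz$, so it equals $f'h$ for a nondecreasing, nonconstant $h$.

Since $\Lambda$ commutes with reflection, $z_1(x)=f'(x)(h(x)-h(-x))$ is also an eigenfunction with eigenvalue $\mu$.
It is nonzero, odd, and nonnegative on $x>0$.
Finally, $\Lambda f=(1-f^2)\artanh f$, and $(1-y^2)\artanh y<y$ for $0<y<1$.
Therefore
\[
\mu\,[z_1,f]=[z_1,\Lambda f]<[z_1,f].
\]
As $[z_1,f]>0$, we conclude that $\mu<1$.
\end{proof}

\end{document}
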